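\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newenvironment{proof}{\noindent\textit{Proof.}\ }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\begin{center}
\textbf{\large A Rounding Proof for the Alternating Sign Matrix Polytope}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Behrend and Knight, and of Striker, that the
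vertices of the alternating sign matrix polytope are the alternating sign matrices. Given a point
of the polytope, add the same $t\in[0,1)$ to all of its corner sums and round down. The result is
the corner sum matrix of an alternating sign matrix, and the average of these matrices over $t$ is
the given point. By sorting the fractional parts of corner sums, we also prove Behrend and Knight's
theorem on the enumeration of higher spin alternating sign matrices of fixed size, without using
general Ehrhart theory.

\medskip
\noindent{\footnotesize\emph{Keywords:} alternating sign matrix, corner sum matrix, convex polytope,
Ehrhart polynomial}
\end{abstract}

\section{Introduction}
Alternating sign matrices, introduced in~\cite{MRR}, are the integer points of a polytope $\A_n$
defined by bounds on partial row and column sums. Behrend and Knight~\cite{BK}, and independently
Striker~\cite{Str}, showed that they are exactly its vertices. Behrend and Knight deduced that the
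higher spin alternating sign matrices, which are the integer points of the dilates $r\A_n$, are
counted by a polynomial in~$r$. The aim of this paper is to give simpler proofs of these two results.

The proofs in~\cite{BK,Str} find a cycle of nonintegral partial sums, and perturb the matrix in both
directions along it. A further proof was given by Brualdi and Dahl~\cite{BD}. The shortest route
which we know of in the literature is that of Borsik, Frank, Madarasi and Tak\'acs~\cite{BFMT}, also
used for symmetry classes in~\cite{Mad}. There, the constraints are observed to come from two laminar
families. Their matrix is then totally unimodular by a theorem of Edmonds, and the polytope is
integral by the theorem of Hoffman and Kruskal.

The proof given here needs no cycles, no induction and no theorem on polyhedra. It writes each point
of $\A_n$ as an average of alternating sign matrices by an explicit formula, which is checked using
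two properties of the floor function. The proof of the enumerative result is also direct. Its only
external input is the product formula for the number of alternating sign matrices, which is itself
one clause of the statement, and which is quoted here as it is in~\cite{BK}.

The tools are not new. Corner sum matrices are due to Robbins and Rumsey~\cite{RR}. They appear
in~\cite[Sec.~5]{BK} as one of several encodings, and are used in~\cite{MMS} to identify certain faces
of $\A_n$ with order polytopes. Rounding at a common threshold is a standard device in
optimization; see for example~\cite{BTV,Mur}. In corner sum coordinates, $\A_n$ is an alcoved
polytope in the sense of Lam and Postnikov~\cite{LP}, and the simplices of Section~4 are its alcoves.
Counting by descents comes from Stanley's theory of $P$-partitions~\cite{Sta72}, and the generic shift
of the lattice from Beck and Sottile~\cite{BS}. For a treatment of general alcoved polytopes by
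shellings, see~\cite{BJ}. Our contribution is to apply these ideas to the whole of $\A_n$, for which we
have not found the resulting proofs elsewhere.

Section~2 contains the definitions. We prove the vertex theorem in Section~3 and the enumerative
theorem in Section~4, these two proofs being independent. In Section~5 we apply the rounding formula
to a question raised in~\cite{BK}, and in Section~6 we comment on the scope of the method.

\emph{Notation.} \ We write $\PP=\{1,2,\ldots\}$, $\N=\{0,1,\ldots\}$, $[n]=\{1,\ldots,n\}$ and
$[n]_0=\{0,\ldots,n\}$. The integer and fractional parts of a real number $a$ are $\fl a$ and
$\fr a=a-\fl a$. Floors, inequalities and the addition of a scalar are applied to matrices
entrywise. For $d\in\N$, $\binom ad$ is the polynomial $a(a-1)\cdots(a-d+1)/d!$.

\section{Higher Spin Alternating Sign Matrices and Corner Sums}
In this section, we recall the objects to be studied and express them in terms of corner sums.

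For $n\in\PP$ and $r\in\N$, let $\LL(n,r)$ be the set of real $n\times n$ matrices whose rows and
columns all sum to~$r$. A \emph{partial sum} of such a matrix is the sum of the first $k$ entries of
a row or column, where $1\le k<n$. The \emph{alternating sign matrix polytope} and the set of
\emph{higher spin alternating sign matrices} are
\begin{align*}
\A_n&:=\{x\in\LL(n,1)\mid 0\le s\le1\text{ for each partial sum $s$ of }x\},\\
\ASM(n,r)&:=\{A\in\LL(n,r)\cap\Z^{n\times n}\mid 0\le s\le r\text{ for each partial sum $s$ of }A\}.
\end{align*}
The upper bounds say that sums taken from the other end of a row or column are also nonnegative.
Clearly $\ASM(n,r)=r\A_n\cap\Z^{n\times n}$. The elements of $\ASM(n,1)$ are the \emph{standard
alternating sign matrices}, in which the nonzero entries of each row and column read
$1,-1,1,\ldots,-1,1$.

The \emph{corner sum matrix} $c=c(x)$ of an $n\times n$ matrix $x$ has entries
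\[c_{ij}:=\sum_{i'=1}^i\sum_{j'=1}^jx_{i'j'}\qquad(i,j\in[n]_0).\]
The map $x\mapsto c(x)$ is a linear bijection onto the matrices whose $0$th row and column vanish.
Its inverse $\partial$ is given by
\[(\partial c)_{ij}:=c_{ij}-c_{i-1,j}-c_{i,j-1}+c_{i-1,j-1}\qquad(i,j\in[n]),\]
and both maps preserve integrality. The first $j$ entries of row $i$ of $x$ sum to $c_{ij}-c_{i-1,j}$,
and the first $i$ entries of column $j$ sum to $c_{ij}-c_{i,j-1}$. Hence the corner sum matrices of
the points of $\A_n$ are exactly the real solutions of
\begin{equation}\label{C}
\begin{array}{ll}
c_{0k}=c_{k0}=0,\quad c_{nk}=c_{kn}=k&\quad(k\in[n]_0),\\[1.5mm]
0\le c_{ij}-c_{i-1,j}\le1,\quad 0\le c_{ij}-c_{i,j-1}\le1&\quad(i,j\in[n]),
\end{array}
\end{equation}
and those of the standard alternating sign matrices are the integer solutions.

Similarly, $x\in\LL(n,r)$ if and only if $c_{nk}=c_{kn}=kr$ for each $k$. The \emph{internal} corner
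sums $c_{ij}$, with $i,j\in[n-1]$, are therefore free coordinates on $\LL(n,r)$. The matrix with all
entries $1/n$ satisfies every inequality defining $\A_n$ strictly, so $\dim\A_n=(n-1)^2$. Each partial
sum is a difference of two corner sums, at least one of them internal, and so is nonconstant on
$\LL(n,1)$. The relative interior $\A_n^\circ$ thus consists of the matrices of $\LL(n,1)$ whose
partial sums all lie strictly between $0$ and~$1$.

\section{The Vertices of the Polytope}
In this section, we prove the main theorem. Recall that a vertex of a polytope is a point of it which
is not interior to any line segment contained in it.

\begin{theorem}\label{T1}
The polytope $\A_n$ has vertex set $\ASM(n,1)$, and is the convex hull of this set. Explicitly, for
$x\in\A_n$ and $0\le t<1$, the matrix $x^{(t)}:=\partial\fl{c(x)+t}$ lies in $\ASM(n,1)$, and
\begin{equation}\label{avg}x=\int_0^1x^{(t)}\,dt.\end{equation}
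\end{theorem}

\begin{proof}
The function $a\mapsto\fl{a+t}$ fixes every integer, and
\[b\le a\le b+1\quad\Longrightarrow\quad\fl{b+t}\le\fl{a+t}\le\fl{b+t}+1.\]
So $\fl{c(x)+t}$ is an integer solution of~(\ref{C}), that is, $x^{(t)}\in\ASM(n,1)$.

For real $a$, we have $\int_0^1\fl{a+t}\,dt=\fl a+\fr a=a$. Since $\partial$ is linear, this
gives~(\ref{avg}). The integrand of~(\ref{avg}) is a step function, so $x$ is a convex combination of
elements of $\ASM(n,1)\subset\A_n$. In particular, every vertex lies in $\ASM(n,1)$.

Conversely, suppose that $A\in\ASM(n,1)$ equals $\lambda x+(1-\lambda)y$, with $x,y\in\A_n$ and
$0<\lambda<1$. Each partial sum of $A$ is $0$ or $1$, and those of $x$ and $y$ lie between $0$
and~$1$. So all three matrices have the same partial sums, and $x=y=A$.
\end{proof}

As an illustration, we take the point of $\A_4$ used as an example in~\cite{BK}. This point and its
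internal corner sums are
\[x=\begin{pmatrix}.3&0&.6&.1\\.2&.5&-.6&.9\\.5&-.5&1&0\\0&1&0&0\end{pmatrix},\qquad
(c_{ij})_{i,j\in[3]}=\begin{pmatrix}.3&.3&.9\\.5&1&1\\1&1&2\end{pmatrix}.\]
The matrix $x^{(t)}$ changes at $t=.1$, $.5$ and $.7$, and~(\ref{avg}) reads
\[x=.1\sm{0&0&0&1\\0&1&0&0\\1&-1&1&0\\0&1&0&0}
+.4\sm{0&0&1&0\\0&1&-1&1\\1&-1&1&0\\0&1&0&0}
+.2\sm{0&0&1&0\\1&0&-1&1\\0&0&1&0\\0&1&0&0}
+.3\sm{1&0&0&0\\0&0&0&1\\0&0&1&0\\0&1&0&0}.\]

\section{Enumeration for Fixed Size}
In this section, we prove the enumerative theorem of~\cite{BK}. It is derived there from
Theorem~\ref{T1} by means of the general theorems of Ehrhart, Macdonald and Stanley on integral
polytopes. That derivation remains available, but a direct count makes those theorems unnecessary.

For $r\in\PP$, let $\ASM^\circ(n,r):=r\A_n^\circ\cap\Z^{n\times n}$. This is the set of integer matrices
in $\LL(n,r)$ with $0<s<r$ for each partial sum~$s$.

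\begin{theorem}\label{T2}
Let $n\in\PP$ and $d=(n-1)^2$. There is a polynomial $A_n(r)$ such that:
\begin{enumerate}
\item Its degree is $d$.
\item $A_n(r)=|\ASM(n,r)|$ for all $r\in\N$.
\item $(-1)^{n+1}A_n(-r)=|\ASM^\circ(n,r)|$ for all $r\in\PP$.
\item $A_n(-r)=0$ for all $r\in[n-1]$.
\item $A_n(1)=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$.
\item $A_n(r)=\sum_{k=n-1}^{d}\gamma_k\binom{r+k}{d}$ for some $\gamma_{n-1},\ldots,\gamma_d\in\N$.
\end{enumerate}
\end{theorem}
The August 2007 preprint of~\cite{BK} allows $r=0$ in~(iii). This value has to be excluded, since
$A_n(0)=1$ makes the left side negative for even~$n$.

\medskip
\begin{proof}
For $n=1$, take $A_1(r)=1$. Now let $n\ge2$ and $I=[n-1]^2$, and identify each $\LL(n,m)$ with
$\R^I$ by means of internal corner sums. This identification respects sums and dilations, and takes
the integer matrices onto~$\Z^I$.

For $m\in\N$, let $Q_m\subset\R^I$ be the set of matrices of $\LL(n,m)$ with $0<s<m$ for each partial
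sum~$s$. Thus $Q_0=\emptyset$, and $Q_m=mQ_1$ for $m\ge1$. The set $Q_1=\A_n^\circ$ is nonempty, open
and bounded. By~(\ref{C}), each inequality defining it compares a coordinate $z_p$, or a difference
$z_p-z_q$ with $p\ne q$, with an integer. Call $z\in\R^I$ \emph{generic} if none of these coordinates
and differences is an integer, and fix a generic $y\in Q_1$.

\smallskip
\emph{Shifting the lattice.} For an integer $s$ and $0<\eta<1$,
\[0\le s\le r\iff 0<s+\eta<r+1,\qquad\quad 0<s<r\iff 0<s-\eta<r-1.\]
Apply this to corresponding partial sums $s$ of an integer matrix $A\in\LL(n,r)$ and $\eta$ of~$y$.
The maps $A\mapsto A+y$ and $A\mapsto A-y$ then give, for $r\in\N$ and $r\in\PP$ respectively,
\begin{equation}\label{shift}
|\ASM(n,r)|=|Q_{r+1}\cap(y+\Z^I)|,\qquad|\ASM^\circ(n,r)|=|Q_{r-1}\cap(-y+\Z^I)|.
\end{equation}

\emph{Sorting fractional parts.} For $K\in\Z^I$ and an ordering $\pi=(p_1,\ldots,p_d)$ of $I$, let
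\[\Delta(K,\pi):=K+\{u\in\R^I\mid 0<u_{p_1}<\cdots<u_{p_d}<1\}.\]
These simplices partition the generic points: $K$ records the integer parts, and $\pi$ the order of
the fractional parts. Each simplex is convex and consists of generic points, so it is either contained
in $Q_1$ or disjoint from it. Let $T$ be the finite, nonempty set of pairs $(K,\pi)$ with
$\Delta(K,\pi)\subset Q_1$. If $z$ is generic and $m\in\PP$, then $z/m$ is generic. So each generic
point of $Q_m$ lies in exactly one of the sets $m\Delta(K,\pi)\subset Q_m$, with $(K,\pi)\in T$.

\smallskip
\emph{Counting.} For generic $w$, call $i\in[d-1]$ a \emph{descent} if
$\fr{w_{p_i}}>\fr{w_{p_{i+1}}}$, and let $e=\des(w,\pi)$ be the number of descents. After translation
by $-mK$, the points of $m\Delta(K,\pi)\cap(w+\Z^I)$ are the vectors $u$ with
$u_{p_i}=a_i+\fr{w_{p_i}}$, where the $a_i$ are integers satisfying
\[0\le a_1\le\cdots\le a_d\le m-1,\qquad a_i<a_{i+1}\text{ for each descent }i.\]
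Subtracting from $a_i$ the number of descents smaller than $i$ leaves an arbitrary weakly increasing
sequence with terms between $0$ and $m-1-e$. There are $\binom{m-1-e+d}{d}$ of these, including when
$m-1-e<0$, since $e<d$. Therefore
\begin{equation}\label{count}
|Q_m\cap(w+\Z^I)|=\sum_{(K,\pi)\in T}\binom{m-1-\des(w,\pi)+d}{d}\qquad(m\in\N),
\end{equation}
both sides being zero for $m=0$.

Let $k(\pi):=d-\des(y,\pi)\in[d]$. Replacing $y$ by $-y$ reverses the order of the fractional parts,
so $\des(-y,\pi)=k(\pi)-1$. Now~(\ref{shift}) and~(\ref{count}) give
\begin{equation}\label{both}
|\ASM(n,r)|=\!\sum_{(K,\pi)\in T}\!\binom{r+k(\pi)}{d},\qquad
|\ASM^\circ(n,r)|=\!\sum_{(K,\pi)\in T}\!\binom{r-k(\pi)+d-1}{d}.
\end{equation}

Define $A_n(r)$ to be the first sum. Then (i) and (ii) hold. So does (iii), because
$\binom{r-k+d-1}{d}=(-1)^d\binom{-r+k}{d}$ and $(-1)^d=(-1)^{n+1}$.

The $n$ entries in the first row of a matrix of $\ASM^\circ(n,r)$ are partial column sums, and hence
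positive integers. So this set is empty for $r<n$, which gives~(iv). In particular, for $r=n-1$ the
nonnegative terms of the second sum in~(\ref{both}) all vanish. This forces $k(\pi)\ge n-1$
throughout $T$, and gives~(vi) with $\gamma_k=|\{(K,\pi)\in T\mid k(\pi)=k\}|$.

Finally, (v) is the case $r=1$ of~(ii), combined with the theorem of Zeilberger~\cite{Zei} and
Kuperberg~\cite{Kup} that $|\ASM(n,1)|=\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$.
\end{proof}

For example, let $n=3$. By~(\ref{C}), $Q_1$ is the set on which $z_{11}$, $z_{12}$, $z_{21}$ and
$z_{22}-1$ lie strictly between $0$ and $1$, and $\max(z_{11},z_{22}-1)<\min(z_{12},z_{21})$. So $T$
has four elements, with a common $K$ and with orderings
\[(11,22,12,21),\quad(22,11,12,21),\quad(11,22,21,12),\quad(22,11,21,12).\]
If $y$ lies in the first simplex, then the numbers of descents are $0$, $1$, $1$ and $2$. This recovers
the formula $A_3(r)=\binom{r+4}{4}+2\binom{r+3}{4}+\binom{r+2}{4}$ of~\cite{BK}.

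\section{Decomposition into Standard Alternating Sign Matrices}
In this section, we specialize the rounding formula to integer matrices. In~\cite[Sec.~8]{BK}, a
bijection is given between $\ASM(3,r)$ and certain weak compositions of $r$, whose parts serve as
coefficients of standard alternating sign matrices. It is asked there whether this extends to all
$n$, with at most $(n-1)^2+1$ nonzero parts. Decompositions with this many distinct terms are known to
exist~\cite{BFMT}. Rounding selects a canonical one, which is an instance of the sorted decompositions
used in~\cite{LP}.

Call $B,B'\in\ASM(n,1)$ \emph{compatible} if $c(B)\le c(B')\le c(B)+1$, or if this holds with $B$ and
$B'$ interchanged.

\begin{theorem}\label{T3}
For $n,r\in\PP$, summation is a bijection from the multisets of $r$ pairwise compatible elements of
$\ASM(n,1)$ to $\ASM(n,r)$. Each such multiset has at most $(n-1)^2+1$ distinct elements.
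\end{theorem}

\begin{proof}
The sum of any $r$ elements of $\ASM(n,1)$ lies in $\ASM(n,r)$. They are pairwise compatible exactly
when their corner sum matrices can be listed so that
\begin{equation}\label{chain}K_0\le K_1\le\cdots\le K_{r-1}\le K_0+1.\end{equation}
An integer $a$ is the sum of exactly one sequence of $r$ integers satisfying~(\ref{chain}), namely
that with terms $\fl{(a+j)/r}$, $0\le j<r$. So for $A\in\ASM(n,r)$, the only such chain of integer
matrices with sum $c(A)$ is $K_j=\fl{c(A/r)+j/r}$. By Theorem~\ref{T1}, each $\partial K_j$ lies in
$\ASM(n,1)$. Along the chain, only the $(n-1)^2$ internal entries can change, and each does so at most
once.
\end{proof}

The multiplicities in these multisets are weak compositions of the kind requested.

\section{Discussion}
The rounding argument uses only that each constraint bounds a corner sum, or a difference of two
corner sums, by an integer. It therefore also proves integrality for rectangular matrices with
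prescribed integer row and column sums, and with arbitrary integer bounds on their partial sums.
This is a case of the results of~\cite{BFMT}.

The argument does not accommodate bounds on individual entries, since an entry involves four corner
sums. For instance, if $x$ is the $3\times3$ matrix with all entries $1/3$, then $x^{(1/2)}$ has central
entry~$-1$. In particular, we obtain no new proof of Birkhoff's theorem, and Theorem~\ref{T3} does not
address the corresponding question of~\cite{BK} for semimagic squares.

\end{document}
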